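\documentclass[reqno]{amsart}
\usepackage{amssymb}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\mcr}{\mathcal{R}}

\title[Resonances for steplike potentials]
{Resonances for steplike potentials: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Christiansen's asymptotic formula
for the number of resonances of $-\frac{d^2}{dx^2}+V$, where $V$ equals one
constant near $+\infty$ and another near $-\infty$. Liouville's theorem, the
three circles theorem and the Poisson inequality take the place of the theory
of functions of exponential type. The method also yields her other two
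counting theorems, and shows that the resonances and the two constants always
determine $V$ up to translation.
\end{abstract}
\maketitle

\section{Introduction}

Let $V\in L^\infty(\Real;\Real)$ be equal to a constant $V_+$ near $+\infty$
and to a different constant $V_-$ near $-\infty$. Such a potential is called
steplike. We write $[a,b]$ for the convex hull of the support of $V'$. Thus
$(-\infty,a)$ and $(b,\infty)$ are the largest open half-lines on which $V$
is almost everywhere constant.

The resolvent $R$ of $-\frac{d^2}{dx^2}+V$ is naturally a function on the
Riemann surface
$$\hat Z=\{z=(r_+,r_-)\in\Complex^2:\ r_+^2+V_+=r_-^2+V_-\},$$
the spectral parameter being $\Pi(z)=r_\pm^2+V_\pm$. It is first defined on
the physical sheet, where $\Im r_+$ and $\Im r_-$ are both positive. If
$\chi\in C_c^\infty(\Real)$ equals $1$ on the support of $V'$, then
$\chi R\chi$ continues meromorphically to $\hat Z$. Its poles, repeated
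according to multiplicity, form the set $\mcr$ of resonances. Given a
condition $S$ on $z$, let $N(r;S)$ be the number of $z\in\mcr$ which satisfy
$S$ and have $|\Pi(z)|\le r^2$.

Our main purpose is to give a simple proof of the following result of
Christiansen \cite[Theorem 1.1]{chr}.

\begin{thm}\label{thm:main}
For every steplike $V$,
$$N(r;\ \Im r_+<0,\ \Im r_-<0)=\frac2\pi(b-a)r+o(r).$$
\end{thm}

The formula for $V_+=V_-$ goes back to Regge \cite{regge} and Zworski
\cite{zw}; see also \cite{froese,simon,dz}. The proof in \cite{chr} follows
Froese \cite{froese} and draws on three substantial results: a correspondence
between poles of the resolvent and of the scattering matrix on manifolds with
cylindrical ends, Froese's lemma on the type of a perturbed Fourier integral,
and the theory of functions of completely regular growth \cite{levin}. We use
none of these, nor the theorems of Titchmarsh, Cartwright--Levinson or
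Paley--Wiener.

The resonances are the zeros of a Wronskian $W$, which on each of the four
sheets is $O\bigl((1+|r_+|)e^{(b-a)|\Im r_+|}\bigr)$. Our proof has two steps.
First, the exponent $b-a$ cannot be lowered on any sheet, since otherwise
Liouville's theorem would make $V$ constant near $a$ or near $b$
(Proposition \ref{prop:sharp}). Second, a bound of this kind whose exponent
cannot be lowered is attained on average (Lemma \ref{l:mean}). Applying the
Laplacian to $\log|W|$ then counts the zeros.

Several of the ideas are borrowed. The coordinate $k=r_+$ on a slit plane is
used in \cite{chr}. Obtaining the growth of $W$ from a product of two
reflection terms is the strategy of \cite{zw,froese,chr}. The Liouville
argument is modeled on Bennewitz's proof \cite{benn} of Simon's local
Borg--Marchenko theorem \cite{simon2}. Lemma \ref{l:mean} is an averaged form
of a theorem of Ahlfors and Heins \cite{ah}, and its last assertion is the
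analytic core of Titchmarsh's convolution theorem, which Ransford \cite{rans}
derives from the canonical factorization. Counting zeros by rescaling and
taking the Laplacian is the method of \cite[Section 16.1]{horm}. What we add
is the observation that the averaged estimate has a very short direct proof,
and that together with the Liouville argument it is all that the problem
requires.

The same proof gives \cite[Theorem 1.3]{chr}, which concerns the two remaining
nonphysical sheets.

\begin{thm}\label{thm:sum}
For every steplike $V$,
$$N(r;\ \Im r_+\le0\le\Im r_-)+N(r;\ \Im r_-<0<\Im r_+)
=\frac2\pi(b-a)r+o(r).$$
\end{thm}

When $V$ has a single jump, a little more work separates these two sheets.
The case $\gamma=V_+-V_-$ of the next theorem contains
\cite[Theorem 1.2]{chr}.

\begin{thm}\label{thm:jump}
Let $V$ be steplike, with $V'=\gamma\delta_\beta+q$ for some $\beta\in\Real$,
$\gamma\ne0$ and $q\in L^1(\Real)$. Then
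\begin{align*}
N(r;\ \Im r_+<0<\Im r_-)&=\frac2\pi(b-\beta)r+o(r),\\
N(r;\ \Im r_-<0<\Im r_+)&=\frac2\pi(\beta-a)r+o(r).
\end{align*}
\end{thm}

The recovery of a compactly supported potential from its resonances is studied
in \cite{zwinv,kor,bkw}. For steplike potentials, uniqueness up to translation
is obtained in \cite[Section 5]{chr} under any one of three additional
hypotheses. Our estimate for $W$, together with Borg's theorem, shows that
none of them is needed. We have not found this statement in the literature.

\begin{thm}\label{thm:inv}
Two steplike potentials with the same $V_+$, $V_-$ and $\mcr$ are translates
of one another.
\end{thm}

Replacing $x$ by $-x$ if necessary, we take $V_+<V_-$ from now on, and put
$$L=b-a,\qquad c=(V_--V_+)^{1/2}.$$

\section{Preliminaries on bounded holomorphic functions}

Here we prove the counting result that we need. Let $\Complex_+$ be the open
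upper half-plane and $dA$ the area measure. We recall two textbook
inequalities for a function $g$ holomorphic in $\Complex_+$ with $|g|\le1$.
The first is the three circles theorem: if $|g|\le e^{-m}$ on the disc
$|k-3ir|\le r$, then
\begin{equation}\label{eq:three}
\log|g(k)|\le-\frac{m}{\log3}\,\log\frac{3r}{|k-3ir|}
\qquad\text{for } r\le|k-3ir|<3r.
\end{equation}
The second is the Poisson inequality, that is, the sub-mean value property of
$\log|g|$ transferred from a disc to a half-plane: if $0<y<\Im k$, then
\begin{equation}\label{eq:poisson}
\log|g(k)|\le\frac1\pi\int_{-\infty}^\infty
\frac{\Im k-y}{|x+iy-k|^2}\,\log|g(x+iy)|\,dx.
\end{equation}

We say that $g$ \emph{decays} if there are $C,\epsilon>0$ such that
$|g(k)|\le Ce^{-\epsilon\Im k}$ for all $k\in\Complex_+$.

\begin{lemma}\label{l:mean}
A bounded holomorphic function $g$ on $\Complex_+$ fails to decay if and only
if
\begin{equation}\label{eq:mean}
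\int_0^r\!\!\int_{-r}^r\bigl|\log|g(x+iy)|\bigr|\,dx\,dy=o(r^3)
\qquad\text{as } r\to\infty.
\end{equation}
In particular, if the product of two such functions decays, then so does one
of the factors.
\end{lemma}

\begin{proof}
We may assume that $|g|\le1$. If $g$ decays, the integral is at least
$\epsilon r^3-O(r^2)$, so \eqref{eq:mean} fails.

Suppose that $g$ does not decay. Let $e^{-m(r)}$ be the maximum of $|g|$ on
the disc $|k-3ir|\le r$, and let $k_r$ be a point where it is attained. For
fixed $k\in\Complex_+$ we have $|k-3ir|=3r-\Im k+O(1/r)$. Hence, if
$m(r)\ge\delta r$ for some $\delta>0$ along a sequence $r\to\infty$, the limit
of \eqref{eq:three} along that sequence gives
$$\log|g(k)|\le-\frac{\delta\,\Im k}{3\log3}
\qquad\text{for all }k\in\Complex_+,$$
which we have excluded. Therefore $m(r)=o(r)$.

Now apply \eqref{eq:poisson} at $k=k_r$. For $|x|\le r$ and $0<y\le r$ we have
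$\Im k_r-y\ge r$ and $|x+iy-k_r|^2\le(2r)^2+(4r)^2$. Since $\log|g|\le0$, it
follows that
$$\int_{-r}^r\bigl|\log|g(x+iy)|\bigr|\,dx\le20\pi r\,m(r).$$
Integration in $y$ gives \eqref{eq:mean}. The last assertion holds because
\eqref{eq:mean} is preserved under products.
\end{proof}

\begin{thm}\label{thm:count}
Let $F$ be holomorphic in $\Complex\setminus[-c,c]$. Suppose that the two
functions $e^{iLk}F(\pm k)/(k+i)$ are bounded in $\Complex_+$ and that neither
decays. Then
\begin{equation}\label{eq:L1}
\int_{|k|\le r}\bigl|\log|F(k)|-L|\Im k|\bigr|\,dA=o(r^3),
\end{equation}
and $F$ has $\frac2\pi Lr+o(r)$ zeros, counted with multiplicity, in
$c+1<|k|\le r$.
\end{thm}

\begin{proof}
Lemma \ref{l:mean} gives \eqref{eq:L1}, since the factor $k+i$ contributes
only $O(r^2\log r)$. In particular $\log|F|$ is locally integrable on
$\Complex$. If $k_j$ are the zeros of $F$ in $|k|>c+1$, then
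$$\Delta\log|F|=2\pi\sum_j\delta_{k_j}+T,$$
where $T$ is a distribution supported in $|k|\le c+1$. Let
$\phi\in C_c^\infty(\Complex)$ equal $1$ near $0$, and put
$\phi_r(k)=\phi(k/r)$. Then $T(\phi_r)$ is constant for large $r$, and
$\Delta\phi_r$ is $O(r^{-2})$ and is supported in $|k|\le Cr$. Using
\eqref{eq:L1} and $\Delta|y|=2\delta(y)$, we find
\begin{align*}
2\pi\sum_j\phi_r(k_j)&=\int\log|F|\,\Delta\phi_r\,dA+O(1)\\
&=L\int|\Im k|\,\Delta\phi_r\,dA+o(r)=2Lr\int_\Real\phi(x)\,dx+o(r).
\end{align*}
The characteristic function of the unit disc lies between two such functions
$\phi$ whose integrals over $\Real$ are as close to $2$ as we please. This
gives the count.
\end{proof}

\section{Elementary scattering theory: the Wronskian}

The material of this section is standard. For $\kappa\in\Complex$, let
$f_\pm(x,\kappa)$ be the solution of $-f''+Vf=(\kappa^2+V_\pm)f$ with
$$f_-(x,\kappa)=e^{-i\kappa(x-a)}\ \text{ for }x\le a,\qquad
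f_+(x,\kappa)=e^{i\kappa(x-b)}\ \text{ for }x\ge b.$$
These functions and their $x$-derivatives are entire in $\kappa$, because the
equation and the Cauchy data are.

\begin{lemma}\label{l:jost}
Uniformly for $0\le s\le L$ and $|\kappa|\ge1$, both $f_-(a+s,\kappa)$ and
$f_+(b-s,\kappa)$ are of the form
$e^{-i\kappa s}+O(|\kappa|^{-1}e^{s|\Im\kappa|})$, and their $s$-derivatives
are of the form $-i\kappa e^{-i\kappa s}+O(e^{s|\Im\kappa|})$.
\end{lemma}

\begin{proof}
The function $u(s)=f_-(a+s,\kappa)$ satisfies
$$u(s)=e^{-i\kappa s}+\int_0^s\frac{\sin\kappa(s-t)}{\kappa}\,
\bigl(V(a+t)-V_-\bigr)u(t)\,dt.$$
By Gronwall's inequality, $e^{-s|\Im\kappa|}|u(s)|\le C$. Insert this bound in
the equation and in its derivative. The case of $f_+$ is symmetric.
\end{proof}

Write $[f,g]=fg'-f'g$, and define a holomorphic function on $\hat Z$ by
\begin{equation}\label{eq:W}
W(r_+,r_-)=[f_-(\cdot,r_-),f_+(\cdot,r_+)]=ir_+f_-(b,r_-)-f_-'(b,r_-).
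\end{equation}
The part of $\hat Z$ where $|r_-|\le1$ is compact, so Lemma \ref{l:jost} gives
\begin{equation}\label{eq:Wasym}
W(r_+,r_-)=i(r_++r_-)e^{-ir_-L}+O(e^{L|\Im r_-|})\qquad\text{on }\hat Z.
\end{equation}

Any three functions satisfy $[f,g]h+[g,h]f+[h,f]g=0$. Since
$[f_\pm(\cdot,-\kappa),f_\pm(\cdot,\kappa)]=\pm2i\kappa$, this yields
\begin{align}
W(r_+,r_-)f_-(x,-r_-)&=W(r_+,-r_-)f_-(x,r_-)+2ir_-f_+(x,r_+),\label{eq:left}\\
W(r_+,r_-)f_+(x,-r_+)&=W(-r_+,r_-)f_+(x,r_+)+2ir_+f_-(x,r_-).\label{eq:right}
\end{align}
Taking the Wronskian of \eqref{eq:left} with $f_+(\cdot,-r_+)$, we obtain
\begin{equation}\label{eq:det}
W(r_+,r_-)W(-r_+,-r_-)=W(r_+,-r_-)W(-r_+,r_-)+4r_+r_-.
\end{equation}

On the physical sheet $f_\pm(\cdot,r_\pm)$ is square integrable near
$\pm\infty$, so the resolvent has the kernel
\begin{equation}\label{eq:green}
-\frac{f_-(\min(x,x'),r_-)\,f_+(\max(x,x'),r_+)}{W(r_+,r_-)}.
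\end{equation}
This formula continues $\chi R\chi$ to $\hat Z$. Neither $f_+$ nor $f_-$ ever
vanishes on an interval. Hence \emph{the resonances are the zeros of $W$, and
the order of each pole is the order of the zero}. The function $w=r_++r_-$
identifies $\hat Z$ with $\Complex\setminus\{0\}$, with inverse
$r_\pm=\frac12(w\pm c^2/w)$. In particular $\hat Z$ is connected, and by
\eqref{eq:Wasym} each compact subset contains only finitely many resonances.

\begin{remark}
Multiplicity is often defined as the rank of the singular part of
$\chi R\chi$, rather than as the order $m$ of the pole. The two agree here.
Suppose first that $r_+r_-\ne0$ at the pole $z_0$, and use the coordinate
$t=\Pi(z)-\Pi(z_0)$. By \eqref{eq:right}, the kernel \eqref{eq:green} equals
$\alpha(t)f_+(x,r_+)f_+(x',r_+)$ up to a holomorphic term, where the scalar
$\alpha$ has a pole of order $m$. The Taylor coefficients $u_j$ of $f_+$ in
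$t$ satisfy $-u_j''+(V-\Pi(z_0))u_j=u_{j-1}$, with $u_{-1}=0$, so they are
linearly independent on every interval. The singular part has range in the
span of $\chi u_0,\dots,\chi u_{m-1}$. The residue already has rank $m$, being
$\sum_{j+l<m}\alpha_{-1-j-l}\,\chi u_j\otimes\chi u_l$, where $\alpha_n$ are
the Laurent coefficients of $\alpha$.

If instead $r_+=0$ at $z_0$, then $r_+$ is a local coordinate and $r_-$ is an
even function of it. By \eqref{eq:W} we have $f_-'(b,r_-)=0$ there, so
$dW/dr_+=if_-(b,r_-)\ne0$, and order and rank both equal one. The case $r_-=0$
is symmetric.
\end{remark}

\section{Asymptotics of the counting functions}

If $L=0$, then $W=i(r_++r_-)$ has no zeros and Theorems
\ref{thm:main}--\ref{thm:jump} are trivial. In this section we therefore
assume $L>0$.

For $k\in\Complex\setminus[-c,c]$ let $\rho(k)=k(1-c^2/k^2)^{1/2}$, with the
principal square root. This function is holomorphic and odd, $\rho(k)-k$ is
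bounded, and $\Im\rho(k)$ has the sign of $\Im k$. It maps $\Complex_+$ onto
$\Complex_+\setminus(0,ic]$. Outside a compact set, $\hat Z$ consists of the
points $(k,\rho(k))$ and $(k,-\rho(k))$ with $|k|>c+1$. Since $\Pi=k^2+V_+$,
the condition $|\Pi|\le r^2$ lies between $|k|\le r-1$ and $|k|\le r+1$ for
large $r$. So we may count resonances according to the size of $|k|$.

To the four sheets we attach the four functions
$$g_{\sigma\tau}(k)=\frac{e^{iLk}}{k+i}\,W(\sigma k,\tau\rho(k)),
\qquad k\in\Complex_+,\quad\sigma,\tau\in\{+,-\}.$$
They are bounded, by \eqref{eq:Wasym}. The same formula shows that
\begin{equation}\label{eq:lower}
|W(k,\rho(k))|\ge C^{-1}|k|\,e^{L\Im k}
\qquad\text{if $\Im k\ge0$ and $|k|$ is large.}
\end{equation}

\begin{prop}\label{prop:sharp}
None of the functions $g_{\sigma\tau}$ decays.
\end{prop}

\begin{proof}
For $g_{++}$ this follows from \eqref{eq:lower}.

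Suppose that $|g_{+-}(k)|\le Ce^{-2\epsilon\Im k}$, where we may take
$0<\epsilon\le L$, and fix $s\in[0,\epsilon]$. Divide \eqref{eq:left}, at the
point $(k,\rho(k))$, by $W(k,\rho(k))$. By \eqref{eq:lower} and Lemma
\ref{l:jost}, for large $k\in\Complex_+$,
$$|f_-(a+s,-\rho(k))|\le Ce^{-2\epsilon\Im k}e^{s\Im k}
+Ce^{-L\Im k}e^{(L-s)\Im k}\le C'e^{-s\Im\rho(k)}.$$
Thus the entire function $\kappa\mapsto e^{i\kappa s}f_-(a+s,\kappa)$ is
bounded in the lower half-plane. In the closed upper half-plane it tends to
$1$ at infinity, by Lemma \ref{l:jost}. By Liouville's theorem it is
identically $1$. So $f_-(a+s,\kappa)=e^{-i\kappa s}$ for $0\le s\le\epsilon$,
and the differential equation forces $V=V_-$ almost everywhere on
$(a,a+\epsilon)$. This contradicts the definition of $a$.

In the same way, if $g_{-+}$ decayed, then \eqref{eq:right} would give
$f_+(b-s,\kappa)=e^{-i\kappa s}$ for small $s\ge0$, contrary to the definition
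of $b$.

By Lemma \ref{l:mean}, then, $g_{+-}g_{-+}$ does not decay. But \eqref{eq:det}
says that
$$g_{+-}g_{-+}=g_{++}g_{--}-\frac{4k\rho(k)}{(k+i)^2}\,e^{2iLk},$$
and the last term decays. Hence $g_{--}$ cannot decay.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\rho$ is odd, Proposition \ref{prop:sharp} for $g_{++}$ and $g_{--}$
shows that Theorem \ref{thm:count} applies to $F(k)=W(k,\rho(k))$. So $F$ has
$\frac2\pi Lr+o(r)$ zeros in $c+1<|k|\le r$. By \eqref{eq:lower}, all but
finitely many of them have $\Im k<0$. Up to finitely many, these are exactly
the resonances with $\Im r_+<0$ and $\Im r_-<0$.
\end{proof}

This completes the proof of the main theorem. The rest of the paper treats the
further results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:sum}]
Outside a compact set, the region in question consists of all the points
$(k,-\rho(k))$, together with the points $(k,\rho(k))$ with $k$ real. By
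\eqref{eq:lower} the latter include only finitely many resonances. For the
former, apply Theorem \ref{thm:count} to $F(k)=W(k,-\rho(k))$, using
Proposition \ref{prop:sharp} for $g_{+-}$ and $g_{-+}$.
\end{proof}

For Theorem \ref{thm:jump} we also need the argument of $W$ along the common
boundary of the two sheets. It is given by a standard Liouville--Green
computation.

\begin{lemma}\label{l:wkb}
Under the hypotheses of Theorem \ref{thm:jump}, the function
$G(k)=e^{ik(2\beta-a-b)}W(-k,\rho(k))$ satisfies $kG(k)\to i\gamma/2$ as
$k\to\pm\infty$ along $\Real$.
\end{lemma}

\begin{proof}
For large real $k$ put $f=f_-(\cdot,\rho(k))$ and
$$\lambda(x)=k\Bigl(1-\frac{V(x)-V_+}{k^2}\Bigr)^{1/2},\qquad
\theta(x)=\int_b^x\lambda(t)\,dt.$$
Then $\lambda$ has bounded variation and $f''=-\lambda^2f$, so that, as
measures,
$$d\bigl(e^{-i\theta}(f'+i\lambda f)\bigr)=ie^{-i\theta}f\,d\lambda.$$
The function $e^{-i\theta}(f'+i\lambda f)$ vanishes for $x<a$, and by
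\eqref{eq:W} it equals $-W(-k,\rho(k))$ for $x>b$. On $[a,b]$ we have
$d\lambda=-(2k)^{-1}(1+O(k^{-2}))\,dV$, while
$e^{-i\theta}f=e^{ik(a+b-2x)}+O(|k|^{-1})$ by Lemma \ref{l:jost}. Integrating,
we get
$$kG(k)=\frac i2\Bigl(\gamma+\int e^{2ik(\beta-x)}q(x)\,dx\Bigr)
+O(|k|^{-1}),$$
and the integral tends to $0$ by the Riemann--Lebesgue lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
By Lemma \ref{l:wkb} we can choose $r_0>c$ so that $G$ has no zeros on the
boundary of $\Omega=\{k\in\Complex_+:|k|>r_0\}$. Up to finitely many, its
zeros $k_j$ in $\Omega$ are the resonances with $\Im r_+<0<\Im r_-$. Take
$\phi_r$ as in the proof of Theorem \ref{thm:count}, with $\phi$ radial, so
that for large $r$ its normal derivative vanishes on $\partial\Omega$. Green's
formula and the Cauchy--Riemann equations give
$$2\pi\sum_j\phi_r(k_j)=\int_\Omega\log|G|\,\Delta\phi_r\,dA
+\int_{\partial\Omega}\phi_r\,d\arg G.$$
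By Lemma \ref{l:wkb}, a continuous branch of $\arg G$ is bounded on
$\partial\Omega$. An integration by parts then shows that the last integral is
$O(1)$. By Proposition \ref{prop:sharp} and Lemma \ref{l:mean}, applied to
$g_{-+}$, we may replace $\log|G|$ in the first integral by
$$(a+b-2\beta+L)\Im k=2(b-\beta)\Im k,$$
with an error $o(r)$. The right side is therefore
$2(b-\beta)r\int_\Real\phi\,dx+o(r)$, and the first formula follows as before.
Since $G$ has no large real zeros, subtracting it from Theorem \ref{thm:sum}
gives the second.
\end{proof}

\section{The inverse problem}

We first show that the resonances determine $W$, using the coordinate
$w=r_++r_-$, which is familiar from two-channel scattering \cite{kato}. We
then appeal to Borg's theorem \cite{borg,levinson}: a real potential
$V\in L^1(a,b)$ is determined by the two spectra of $-\frac{d^2}{dx^2}+V$ on
$[a,b]$ with the boundary conditions $u(a)=u(b)=0$ and $u(a)=u'(b)=0$.

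\begin{proof}[Proof of Theorem \ref{thm:inv}]
Call the potentials $V$ and $\tilde V$. By Theorem \ref{thm:main} they have
the same $L$, so after a translation they have the same $a$ and $b$. We may
assume $L>0$.

The Wronskians $W$ and $\tilde W$ have the same zeros, with the same orders,
so $h=\log|\tilde W/W|$ is harmonic on $\hat Z$. Proposition \ref{prop:sharp}
and \eqref{eq:L1}, for each of the two potentials, give
$$\int_{|k|\le r}|h(k,\pm\rho(k))|\,dA=o(r^3).$$
Taking the mean over the disc of radius $|k|/2$ about $k$, we get
$h(k,\pm\rho(k))=o(|k|)$. In other words, $h$ is a harmonic function of
$w\in\Complex\setminus\{0\}$ which is $o(|w|+|w|^{-1})$ at $0$ and at
$\infty$. For $n\ne0$, its $n$th Fourier coefficient on the circle $|w|=t$ has
the form $A_nt^n+B_nt^{-n}$, and must therefore vanish. Thus $h=A+B\log|w|$.
By \eqref{eq:Wasym}, $\tilde W/W\to1$ at infinity on the physical sheet. Hence
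$h=0$, so $\tilde W/W$ is constant, and $\tilde W=W$.

By \eqref{eq:W}, the values $W(\pm r_+,r_-)$ determine $f_-(b,\kappa)$ and
$f_-'(b,\kappa)$ for all $\kappa$. Now
$$u(x)=\frac{f_-(x,-\kappa)-f_-(x,\kappa)}{2i\kappa}$$
is the solution of $-u''+Vu=(\kappa^2+V_-)u$ with $u(a)=0$ and $u'(a)=1$. So
the entire functions $u(b)$ and $u'(b)$ of $\kappa$ are the same for $V$ and
$\tilde V$. Their zeros give the two spectra in Borg's theorem, and hence
$V=\tilde V$.
\end{proof}

\end{document}
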